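\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,amsmath,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Dimension-free estimates for the Schr\"odinger group]{Sharp dimension-free entropy and $L^p$ estimates for the Schr\"odinger group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a sharp dimension-free bound for the Dini integral of the entropy along the free Schr\"odinger flow, and its $L^p$ counterpart for $p\geq 2$. We also show that the deficit in the Wehrl--Lieb inequality dominates the mean deficit in the Hirschman--Beckner inequality. The proofs use a Bellman function with a fourth order positivity property.
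\end{abstract}

\maketitle

\section{Introduction}

Hirschman~\cite{Hirschman} and Wehrl~\cite{Wehrl} proposed two ways of expressing the uncertainty principle by means of the entropy
\[
h(\rho)=-\int\rho\log\rho
\]
of a probability density $\rho$. The first one concerns the distributions of position and momentum of a wave function, and the second one its distribution in the phase space. Their sharp forms were proved by Beckner~\cite{Beckner} (see also~\cite{BBM}) and by Lieb~\cite{Lieb}. Both have since become standard tools of harmonic analysis and quantum information theory.

In this article we compare the two entropies, and we use the comparison to control how fast a free quantum particle can spread. Let $\Sigma$ be the space of $\psi\in H^1(\R^N)$ with $|x|\psi\in L^2(\R^N)$.

\begin{definition}
For $\psi\in L^2(\R^N)$ and $t,\theta\in\R$ we put
\[
\psi_t=e^{it\Delta/2}\psi,\qquad \mathcal F_\theta\psi=e^{-i\theta(-\Delta+|x|^2-N)/2}\psi .
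\]
Thus $\mathcal F_\theta$ is the \emph{fractional Fourier transform}, and $\mathcal F_{\pi/2}$ is the Fourier transform. For $y>0$ let $\varphi_y(x)=(\pi y)^{-N/4}e^{-|x|^2/(2y)}$. The \emph{Husimi function} of $\psi$ is
\[
Q_y\psi(x,\xi)=(2\pi)^{-N}\Big|\int_{\R^N}\psi(u)\varphi_y(u-x)e^{-i\langle u,\xi\rangle}\,du\Big|^2 .
\]
For $\psi\in\Sigma$ with $\|\psi\|_2=1$ we write $H(t)=h(|\psi_t|^2)$ and
\[
\delta_\theta(\psi)=h(|\mathcal F_\theta\psi|^2)-\frac N2\log(\pi e),\qquad
\delta_W(\psi)=h(Q_1\psi)-N\log(2\pi e).
\]
\end{definition}

In this notation the two classical results read as follows.

\begin{theorem}[\cite{Beckner,Lieb}]\label{teo:classical}
If $\psi\in\Sigma$ and $\|\psi\|_2=1$, then $\delta_\theta(\psi)+\delta_{\theta+\pi/2}(\psi)\geq0$ for all $\theta$, and $\delta_W(\psi)\geq0$.
\end{theorem}

For regular $\psi$, the continuity equation and the Cauchy--Schwarz inequality give $|H'(t)|\leq\|\nabla\psi\|_2^2$. This bound is dimension-free, but it allows the integral of $t^{-2}(H(t)+H(-t)-2H(0))$ over $(\varepsilon,\infty)$ to be as large as $\|\nabla\psi\|_2^2\log(1/\varepsilon)$. The question is whether the logarithm can occur, at least in high dimensions. Our main theorem says that it cannot, and gives the best constant.

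\begin{theorem}\label{teo:main}
Let $\psi\in\Sigma$ and $\|\psi\|_2=1$. For every $y>0$ we have
\begin{equation}\label{eq:m1}
\begin{split}
\frac y\pi\int_{\R}\frac{H(t)-H(0)}{t^2+y^2}\,dt
&\leq\frac N2\log\Big(1+\frac{2y}{N}\big\|\nabla|\psi|\big\|_2^2\Big)+\frac N2\log\Big(1+\frac{2y}{N}\|\nabla\psi\|_2^2\Big)\\
&\leq 2y\|\nabla\psi\|_2^2 .
\end{split}
\end{equation}
Moreover,
\begin{equation}\label{eq:m2}
\limsup_{y\to0^+}\frac1\pi\int_0^\infty\frac{H(t)+H(-t)-2H(0)}{t^2+y^2}\,dt\leq 2\big\|\nabla|\psi|\big\|_2^2 .
\end{equation}
For $\psi=\varphi_a$, $a>0$, equality holds in~\eqref{eq:m2} and in the first inequality of~\eqref{eq:m1}.
\end{theorem}

The right-hand side of~\eqref{eq:m2} does not see the phase of $\psi$. A rough phase can make the entropy very large at later times, but this has to be compensated by focusing at other times.

Our second result relates the two parts of Theorem~\ref{teo:classical}. We state it for mixed states. By a \emph{state of finite energy} we mean $\varrho=\sum_j\lambda_j\langle\cdot,\psi^j\rangle\psi^j$, where $\|\psi^j\|_2=1$, $\lambda_j\geq0$, $\sum_j\lambda_j=1$, and $\sum_j\lambda_j\|\psi^j\|_\Sigma^2<\infty$. The numbers $\delta_\theta(\varrho)$ and $\delta_W(\varrho)$ are defined as above, with the densities $\sum_j\lambda_j|\mathcal F_\theta\psi^j|^2$ and $\sum_j\lambda_jQ_1\psi^j$.

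\begin{theorem}\label{teo:main2}
For every state $\varrho$ of finite energy we have
\begin{equation}\label{eq:m3}
\delta_W(\varrho)\geq\frac1\pi\int_0^\pi\delta_\theta(\varrho)\,d\theta=\frac1\pi\int_0^{\pi/2}\big(\delta_\theta(\varrho)+\delta_{\theta+\pi/2}(\varrho)\big)\,d\theta .
\end{equation}
Equality holds for the pure states $\varphi_a$, $a>0$, and both sides are then positive unless $a=1$.
\end{theorem}

Hence the Wehrl deficit is at least one half of the mean Hirschman--Beckner deficit, and the factor one half is optimal. Finally, \eqref{eq:m2} is the endpoint of a family of $L^p$ estimates.

\begin{theorem}\label{teo:main3}
Let $2\leq p<\infty$ and let $\psi\neq0$ be a Schwartz function. Then
\begin{equation}\label{eq:m4}
\frac1\pi\int_0^\infty\log\frac{\|\psi\|_p^2}{\|\psi_t\|_p\|\psi_{-t}\|_p}\,\frac{dt}{t^2}
\leq\frac{p-2}{2}\cdot\frac{\int_{\R^N}|\psi|^{p-2}\big|\nabla|\psi|\big|^2\,dx}{\int_{\R^N}|\psi|^p\,dx}.
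\end{equation}
Equality holds for $\psi=\varphi_a$, $a>0$.
\end{theorem}

The Wehrl--Lieb inequality has been refined and extended in several directions, among them:
\begin{itemize}
\item sharp $L^p$ bounds for the coherent state transform (see~\cite{Carlen,Lieb2});
\item spin coherent states (see~\cite{LS});
\item bounds involving the von Neumann entropy (see~\cite{DePalma});
\item stability in terms of the distance to the coherent states (see~\cite{FNT});
\item comparison with the Hirschman--Beckner inequality on particular states (see~\cite{FHM}).
\end{itemize}
The closest earlier estimate to~\eqref{eq:m3} comes from Lieb's argument, which works with one fixed angle. In entropic form it combines Beckner's inequality with the entropy power inequality, and it gives $\delta_W\geq N\log\cosh(\delta_\theta/N)$. This bound is quadratic for small $\delta_\theta$ and degenerates as $N\to\infty$, while~\eqref{eq:m3} is linear and dimension-free. As far as we know, the questions answered by Theorems~\ref{teo:main}--\ref{teo:main3} have not been recorded as conjectures, and no bounds of this form were available.

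Our tool is the Bellman function method in its heat flow version (see~\cite{DV,NT}). We compose a Bellman function with the extension of $\psi$ to complex space and complex time, and we integrate against a Gaussian weight in the imaginary directions. Flows of this type appear in Janson's work on complex hypercontractivity~\cite{Janson}. The conclusion, that a norm depends log-subharmonically on a complex parameter, is in the spirit of Berndtsson's theorem~\cite{Berndtsson}, which we do not use. The threshold $p\geq2$ also appears in the Fock space proof of the Gaussian Bernstein--Markov inequality in~\cite{CCLZ}.

Let us explain the main difficulty. The Schr\"odinger group is unbounded on $L^p$ for $p\neq2$ and it does not preserve positivity, so convexity of a Bellman function gives no monotone quantity. We therefore apply the chain rule twice, once in the holomorphic and once in the antiholomorphic variables. The result is a Hermitian form built from derivatives of the Bellman function of orders two, three, and four, and this form is nonnegative for $p\geq2$ (see Section~\ref{sec:Bellman}).

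The chain rule is essential here. Logarithmic losses also occur in the known results on the heat smoothing conjecture of Mendel and Naor~\cite{MN} on the Hamming cube for $p>2$ (see~\cite{HI} for its present state). Our argument does not extend to the cube, and we do not settle that conjecture. We also make no claim for $p<2$.

\section{Basic definitions and facts}\label{sec:basic}

We collect here standard material on the entropy and on the Husimi function; see~\cite{DCT} and~\cite{Folland}. We write
\[
\|\psi\|_\Sigma^2=\|\nabla\psi\|_2^2+\||x|\psi\|_2^2,\qquad P_y(t)=\frac1\pi\frac{y}{t^2+y^2}.
\]
The Fourier transform $\widehat\psi$ is unitary. By $\mathcal P$ we denote the class of $\psi$ with $\widehat\psi\in C_c^\infty(\R^N)$. It is dense in the Schwartz class $\mathcal S(\R^N)$ and in $\Sigma$. Constants denoted by $C$ may depend on $N$, $p$, and $\psi$; they do not enter the final estimates.

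\subsection{Entropy}

\begin{lemma}\label{lem:cont}
Let $\rho_n\to\rho$ in $L^1(\R^m)$ be probability densities, and assume that $\int|x|^2\rho_n+\int\rho_n^r$ is bounded for some $r>1$. Then $\int\rho_n|\log\rho_n|$ is bounded and $h(\rho_n)\to h(\rho)$.
\end{lemma}

\begin{proof}
Fix $0<\delta<\min(r-1,2/(m+2))$. By interpolation, $\rho_n\to\rho$ in $L^{1+\delta}$. By H\"older's inequality,
\[
\int_{|x|>R}\rho_n^{1-\delta}\leq\Big(\int|x|^2\rho_n\Big)^{1-\delta}\Big(\int_{|x|>R}|x|^{-2(1-\delta)/\delta}\Big)^{\delta},
\]
which tends to $0$ as $R\to\infty$, uniformly in $n$. Hence $\rho_n^{1\pm\delta}\to\rho^{1\pm\delta}$ in $L^1$. Since $|b\log b|\leq C(b^{1-\delta}+b^{1+\delta})$ for $b\geq0$, Vitali's theorem gives the claim.
\end{proof}

For $\psi\in\Sigma$ we have $\|\nabla\psi_t\|_2=\|\nabla\psi\|_2$ and $\||x|\psi_t\|_2\leq\||x|\psi\|_2+|t|\|\nabla\psi\|_2$. By the Sobolev inequality, $|\psi_t|^2$ is bounded in $L^{1+1/N}$ uniformly in $t$. For a probability density on $\R^N$ and $r>1$, Jensen's inequality and the maximal entropy property of Gaussians give
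\begin{equation}\label{eq:jensen}
-\frac1{r-1}\log\int\rho^r\leq h(\rho)\leq\frac N2\log\Big(\frac{2\pi e}{N}\int|x|^2\rho\Big).
\end{equation}
Consequently, if $\|\psi\|_2=1$, then $H$ is continuous and
\begin{equation}\label{eq:Hbound}
|H(t)|\leq C\log(2+|t|),
\end{equation}
where $C$ depends only on $N$ and on an upper bound for $\|\psi\|_\Sigma$.

Let $\gamma_s$ be the Gaussian density with covariance $s\,\mathrm{Id}$, and let $I(\rho)=4\|\nabla\sqrt\rho\|_2^2$ be the Fisher information. The de Bruijn identity and the Blachman--Stam inequality (see~\cite{DCT}) state that
\[
\frac{d}{ds}h(\rho*\gamma_s)=\frac12I(\rho*\gamma_s),\qquad I(\rho*\gamma_s)\leq\frac{NI(\rho)}{N+sI(\rho)} .
\]
We integrate in $s$ and use Lemma~\ref{lem:cont} at $s=0$. Since $\varphi_y^2=\gamma_{y/2}$, for $\psi\in\Sigma$ with $\|\psi\|_2=1$ we obtain
\begin{equation}\label{eq:stam}
h(|\psi|^2*\varphi_y^2)\leq h(|\psi|^2)+\frac N2\log\Big(1+\frac{2y}{N}\big\|\nabla|\psi|\big\|_2^2\Big).
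\end{equation}

\subsection{Husimi function and fractional Fourier transform}

The function $Q_y\psi$ is the squared modulus of the image of $\psi$ under an isometry $L^2(\R^N)\to L^2(\R^{2N})$, and
\begin{equation}\label{eq:Qbound}
0\leq Q_y\psi\leq(2\pi)^{-N}\|\psi\|_2^2 .
\end{equation}
Let $\psi\in\Sigma$, $\|\psi\|_2=1$, and $J=\im(\overline\psi\nabla\psi)$. Plancherel's identity, applied to $\psi\,\varphi_y(\cdot-x)$, gives
\begin{equation}\label{eq:moments}
\begin{gathered}
\int Q_y\psi\,d\xi=|\psi|^2*\varphi_y^2,\qquad \int\xi\,Q_y\psi\,d\xi=J*\varphi_y^2,\\
\iint|\xi|^2Q_y\psi\,d\xi\,dx=\|\nabla\psi\|_2^2+\frac{N}{2y}.
\end{gathered}
\end{equation}
The operators $\mathcal F_\theta$ preserve $\|\cdot\|_\Sigma$, and $\mathcal F_{\theta+\pi}\psi(x)=\mathcal F_\theta\psi(-x)$. By Mehler's formula,
\begin{equation}\label{eq:lens}
|\mathcal F_\theta\psi(x)|=(\cos\theta)^{-N/2}\big|\psi_{\tan\theta}(x/\cos\theta)\big|\qquad\text{for }|\theta|<\pi/2 .
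\end{equation}

\section{Holomorphic extension and the $L^p$-norm of the Husimi function}\label{sec:ext}

In Sections~\ref{sec:ext} and~\ref{sec:Bellman} we fix $p\geq2$ and $0\neq\psi\in\mathcal P$, and we put $\alpha=p/2$. We write
\[
z=x+i\eta\in\C^N,\qquad s=y+it\in\C,\qquad D=\sum_{j=1}^N\partial_{z_j}^2,\qquad \overline D=\sum_{j=1}^N\partial_{\overline z_j}^2 .
\]

\begin{definition}
For $(z,s)\in\C^N\times\C$ let
\[
F(z,s)=(2\pi)^{-N/2}\int_{\R^N}e^{iz\cdot\xi-s|\xi|^2/2}\,\widehat\psi(\xi)\,d\xi .
\]
For a function $G(z,s)$ and $y=\re s>0$ let
\[
\langle G\rangle(s)=\int_{\R^N}\int_{\R^N}G(x+i\eta,s)\,g_{y/\alpha}(\eta)\,d\eta\,dx,\qquad g_\sigma(\eta)=(\pi\sigma)^{-N/2}e^{-|\eta|^2/\sigma}.
\]
Finally, we set $A(s)=\langle|F|^p\rangle(s)$.
\end{definition}

The function $F$ is entire, $\partial_sF=\frac12DF$, and $F(x,it)=\psi_t(x)$. We call $G\in C^\infty(\C^N\times\C)$ \emph{admissible} if each of its partial derivatives, including $G$ itself, is bounded by
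\begin{equation}\label{eq:adm}
C(1+|x|)^{-N-1}e^{C|\eta|}
\end{equation}
for $s$ in any given compact set. Integration by parts in $\xi$ shows that $F$ is admissible.

\begin{proposition}\label{propo:A}
For $s=y+it$ with $y>0$ we have
\begin{equation}\label{eq:AQ}
A(s)=\alpha^{N/2}\Big(\frac\pi y\Big)^{N(\alpha-1)/2}\iint(Q_y\psi_t)^\alpha\,dx\,d\xi .
\end{equation}
The function $A$ extends to a positive, continuous, and bounded function on $\{\re s\geq0\}$, and $A(it)=\|\psi_t\|_p^p$.
\end{proposition}

\begin{proof}
Since $F(\cdot,s)=e^{y\Delta/2}\psi_t$ on $\R^N$, we have
\[
F(z,s)=(2\pi y)^{-N/2}\int_{\R^N}e^{-(z-u)\cdot(z-u)/(2y)}\psi_t(u)\,du .
\]
Expanding the square we get
\[
|F(z,s)|^2=(\pi/y)^{N/2}e^{|\eta|^2/y}\,Q_y\psi_t(x,-\eta/y),
\]
and~\eqref{eq:AQ} follows by the substitution $\eta=-y\xi$. Next,
\begin{equation}\label{eq:Ascaled}
A(s)=\iint\big|F\big(x+i\sqrt{y/\alpha}\,\zeta,s\big)\big|^pg_1(\zeta)\,d\zeta\,dx .
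\end{equation}
This gives the continuity and the boundary values. Positivity is clear.

For $y\geq1$ the boundedness follows from~\eqref{eq:AQ} and~\eqref{eq:Qbound}. Let $\widehat\psi$ be supported in the ball of radius $R$. For all $y\geq0$ we have $|F(z,s)|\leq Ce^{R|\eta|}$ and, by Plancherel's identity, $\int|F(x+i\eta,s)|^2\,dx\leq Ce^{2R|\eta|}$. By~\eqref{eq:Ascaled}, $A$ is bounded for $0\leq y\leq1$ as well.
\end{proof}

\begin{lemma}\label{lem:derivative}
We have
\[
\lim_{y\to0^+}\frac{A(y)-A(0)}{y}=-\frac{p(p-2)}{2}\int_{\R^N}|\psi|^{p-2}\big|\nabla|\psi|\big|^2\,dx .
\]
\end{lemma}

\begin{proof}
Since $p\geq2$, the function $G=|F|^p$ is of class $C^2$, and its derivatives of order at most two satisfy~\eqref{eq:adm}. We use Taylor's formula in~\eqref{eq:Ascaled}. The term linear in $\zeta$ has integral zero, and $\int\zeta_j\zeta_kg_1=\delta_{jk}/2$. By dominated convergence, the limit equals
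\[
\int_{\R^N}\Big(\partial_yG+\frac1{4\alpha}\Delta_\eta G\Big)(x,0)\,dx .
\]
Integration by parts gives
\[
\int\partial_yG(x,0)\,dx=\frac p2\re\int|\psi|^{p-2}\overline\psi\Delta\psi
=-\frac p2\int|\psi|^{p-2}\Big(|\nabla\psi|^2+(p-2)\big|\nabla|\psi|\big|^2\Big).
\]
Since $F$ is holomorphic, $(\Delta_x+\Delta_\eta)G=p^2|F|^{p-2}\sum_j|\partial_{z_j}F|^2$. The integral of $\Delta_xG$ vanishes, so
\[
\frac1{4\alpha}\int\Delta_\eta G(x,0)\,dx=\frac p2\int|\psi|^{p-2}|\nabla\psi|^2 .
\]
Adding the two expressions we obtain the claim.
\end{proof}

\section{Bellman function}\label{sec:Bellman}

The function $|w|^p$ need not have four derivatives at the origin, so we work with a smooth version of it.

\begin{definition}
For $\varepsilon>0$ the \emph{Bellman function} $B=B^\varepsilon:\C\to[0,\infty)$ is
\[
B(w)=(|w|^2+\varepsilon)^\alpha-\varepsilon^\alpha .
\]
\end{definition}

The function $B$ is smooth, $B(0)=0$, and all derivatives of $B$ have polynomial growth. Since $\alpha\geq1$, $B^\varepsilon(w)$ decreases to $|w|^p$ as $\varepsilon$ decreases to $0$. Subscripts $w$ and $\overline w$ denote the Wirtinger derivatives.

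\begin{proposition}\label{propo:positive}
For all $w,X,Y\in\C$ we have
\begin{equation}\label{eq:positive}
B_{w\overline w}(w)|X|^2+2\re\big(B_{w\overline w\overline w}(w)X\overline Y\big)+B_{ww\overline w\overline w}(w)|Y|^2\geq0 .
\end{equation}
\end{proposition}

This is an infinitesimal form of the theorem of FitzGerald and Horn~\cite{FH} that Hadamard powers of order $\alpha\geq1$ preserve positive semidefinite $3\times3$ matrices with positive entries. A direct proof is given in Appendix~\ref{appendix}.

\subsection{Laplacian in complex time on the Bellman function}

Put
\[
\mathcal L=\partial_s-\frac1{2\alpha}D,\qquad\overline{\mathcal L}=\partial_{\overline s}-\frac1{2\alpha}\overline D .
\]

\begin{lemma}\label{lem:parts}
If $G$ is admissible, then $\langle G\rangle$ is smooth on $\{\re s>0\}$, and
\[
\partial_s\langle G\rangle=\langle\mathcal LG\rangle,\qquad\partial_{\overline s}\langle G\rangle=\langle\overline{\mathcal L}G\rangle .
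\]
\end{lemma}

\begin{proof}
We have $\partial_\sigma g_\sigma=\frac14\Delta_\eta g_\sigma$ and $\partial_sy=\partial_{\overline s}y=\frac12$. By~\eqref{eq:adm} we may differentiate under the integral sign and integrate by parts in $\eta$. Thus
\[
\partial_s\langle G\rangle=\Big\langle\partial_sG+\frac1{8\alpha}\Delta_\eta G\Big\rangle,
\]
and the same holds with $\overline s$ in place of $s$. Now
\[
\partial_{\eta_j}=i(2\partial_{z_j}-\partial_{x_j})=i(\partial_{x_j}-2\partial_{\overline z_j}).
\]
The weight does not depend on $x$, so every term containing $\partial_{x_j}$ has integral zero. Hence $\langle\Delta_\eta G\rangle=-4\langle DG\rangle=-4\langle\overline DG\rangle$.
\end{proof}

\begin{proposition}\label{propo:laplace}
Let $c\in\C$ and $U(z,s)=e^{cs}F(z,s)$. Put
\[
X=\mathcal LU,\qquad Y=-\frac1{2\alpha}\sum_{j=1}^N(\partial_{z_j}U)^2 .
\]
Then on $\{\re s>0\}$ we have
\begin{equation}\label{eq:laplace}
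\partial_{\overline s}\partial_s\langle B(U)\rangle=\Big\langle B_{w\overline w}(U)|X|^2+2\re\big(B_{w\overline w\overline w}(U)X\overline Y\big)+B_{ww\overline w\overline w}(U)|Y|^2\Big\rangle .
\end{equation}
\end{proposition}

\begin{proof}
The functions $B(U)$ and $\mathcal L(B(U))$ are admissible, so by Lemma~\ref{lem:parts} the left-hand side equals $\langle\overline{\mathcal L}\mathcal L(B(U))\rangle$. Since $U$ is holomorphic in $(z,s)$, for any smooth function $b$ on $\C$ the chain rule gives
\[
\mathcal L(b(U))=b_w(U)X+b_{ww}(U)Y,\qquad
\overline{\mathcal L}(b(U))=b_{\overline w}(U)\overline X+b_{\overline w\overline w}(U)\overline Y .
\]
We use the first formula with $b=B$. The functions $X$ and $Y$ are holomorphic too, so multiplication by them commutes with $\overline{\mathcal L}$. The second formula, with $b=B_w$ and $b=B_{ww}$, then gives
\[
\overline{\mathcal L}\mathcal L(B(U))=B_{w\overline w}X\overline X+B_{w\overline w\overline w}X\overline Y+B_{ww\overline w}Y\overline X+B_{ww\overline w\overline w}Y\overline Y .
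\]
Since $B$ is real, $B_{ww\overline w}=\overline{B_{w\overline w\overline w}}$, and~\eqref{eq:laplace} follows.
\end{proof}

\begin{corollary}\label{coro:sub}
The function $\log A$ is subharmonic on $\{\re s>0\}$, and for every $y>0$ we have
\begin{equation}\label{eq:key}
\log A(y)\leq\int_{\R}P_y(t)\log\|\psi_t\|_p^p\,dt .
\end{equation}
\end{corollary}

\begin{proof}
By Propositions~\ref{propo:positive} and~\ref{propo:laplace}, $\langle B^\varepsilon(e^{cs}F)\rangle$ is subharmonic. As $\varepsilon$ decreases to $0$, it decreases to $e^{p\re(cs)}A(s)$. Hence $e^{\re(cs)}A(s)$ is subharmonic for every $c\in\C$.

It is classical that this implies the subharmonicity of $\log A$; we recall the argument. The property is preserved under convolution with a nonnegative mollifier, so we may assume that $A$ is smooth. Then
\[
\Delta A+2\langle v,\nabla A\rangle+|v|^2A\geq0\qquad\text{for all }v\in\R^2 .
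\]
Taking $v=-\nabla A/A$ we get $\Delta\log A\geq0$.

By Proposition~\ref{propo:A}, $\log A$ is continuous and bounded from above on the closed half-plane. By the Phragm\'en--Lindel\"of principle, for every $M>0$ it is majorized by the Poisson integral of the bounded continuous function $\max(\log A(it),-M)$. Letting $M\to\infty$ we obtain~\eqref{eq:key}.
\end{proof}

\section{Proof of Theorems~\ref{teo:main} and~\ref{teo:main2}}

Theorem~\ref{teo:main} follows by comparing a lower and an upper estimate of the Wehrl entropy $h(Q_y\psi)$. Theorem~\ref{teo:main2} uses only the lower one.

\subsection{Lower estimate of $h(Q_y\psi)$}

\begin{lemma}\label{lem:lower}
Let $\psi\in\Sigma$, $\|\psi\|_2=1$, and $y>0$. Then
\begin{equation}\label{eq:lower}
h(Q_y\psi)\geq\int_{\R}P_y(t)H(t)\,dt+\frac N2\log\frac{\pi e}{y}.
\end{equation}
\end{lemma}

\begin{proof}
Assume first that $\psi\in\mathcal P$. For a bounded probability density $\rho$ of finite entropy put
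\[
E_\alpha(\rho)=\frac1{\alpha-1}\log\int\rho^\alpha,\qquad\alpha>1 .
\]
The function $\alpha\mapsto\log\int\rho^\alpha$ is convex and vanishes at $1$, so $E_\alpha(\rho)$ decreases to $-h(\rho)$ as $\alpha$ decreases to $1$. Moreover, $E_\alpha(\rho)\leq\log\|\rho\|_\infty$. By~\eqref{eq:AQ}, inequality~\eqref{eq:key} divided by $\alpha-1$ reads
\[
\frac N2\cdot\frac{\log\alpha}{\alpha-1}+\frac N2\log\frac\pi y+E_\alpha(Q_y\psi)\leq\int_{\R}P_y(t)E_\alpha(|\psi_t|^2)\,dt .
\]
Since $\sup_t\|\psi_t\|_\infty<\infty$, we may let $\alpha\to1$ by the monotone convergence theorem. This gives~\eqref{eq:lower}.

For general $\psi$, take unit vectors $\psi^n\in\mathcal P$ converging to $\psi$ in $\Sigma$. Then $Q_y\psi^n\to Q_y\psi$ in $L^1(\R^{2N})$, and $|\psi^n_t|^2\to|\psi_t|^2$ in $L^1(\R^N)$ for every $t$. The hypotheses of Lemma~\ref{lem:cont} hold in both cases, by~\eqref{eq:Qbound}, \eqref{eq:moments}, and the Sobolev inequality. So all the entropies converge, and~\eqref{eq:Hbound} allows us to pass to the limit in the integral.
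\end{proof}

\subsection{Upper estimate of $h(Q_y\psi)$}

For a unit vector $\psi\in\Sigma$ put
\[
\rho^y=|\psi|^2*\varphi_y^2,\qquad J^y=J*\varphi_y^2,\qquad K(y)=\|\nabla\psi\|_2^2-\int_{\R^N}\frac{|J^y|^2}{\rho^y}\,dx .
\]

\begin{lemma}\label{lem:upper}
For every $y>0$ we have
\begin{equation}\label{eq:upper}
h(Q_y\psi)\leq h(\rho^y)+\frac N2\log\frac{\pi e}{y}+\frac N2\log\Big(1+\frac{2y}{N}K(y)\Big).
\end{equation}
Moreover, $K(y)\leq\|\nabla\psi\|_2^2$ and $\limsup_{y\to0^+}K(y)\leq\big\|\nabla|\psi|\big\|_2^2$.
\end{lemma}

\begin{proof}
Let $m=J^y/\rho^y$. By~\eqref{eq:moments},
\[
v:=\iint|\xi-m(x)|^2Q_y\psi(x,\xi)\,d\xi\,dx=\frac N{2y}+K(y).
\]
The relative entropy of $Q_y\psi$ with respect to the probability density $\rho^y(x)\gamma_{v/N}(\xi-m(x))$ is nonnegative. This means that
\[
h(Q_y\psi)\leq h(\rho^y)+\frac N2\log\frac{2\pi ev}{N},
\]
which is~\eqref{eq:upper}. The bound $K(y)\leq\|\nabla\psi\|_2^2$ is obvious.

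As $y\to0$, we have $\rho^y\to|\psi|^2$ and $J^y\to J$ almost everywhere. By Fatou's lemma,
\[
\limsup_{y\to0^+}K(y)\leq\|\nabla\psi\|_2^2-\int_{\{\psi\neq0\}}\frac{|J|^2}{|\psi|^2}\,dx=\big\|\nabla|\psi|\big\|_2^2 .
\]
In the last step we used that $|\nabla\psi|^2=|\nabla|\psi||^2+|J|^2/|\psi|^2$ almost everywhere on $\{\psi\neq0\}$, and that both gradients vanish almost everywhere on $\{\psi=0\}$.
\end{proof}

\subsection{Proof of Theorem~\ref{teo:main}}

\begin{proof}[Proof of Theorem~\ref{teo:main}]
Combining~\eqref{eq:lower}, \eqref{eq:upper}, and~\eqref{eq:stam}, we get
\[
\int_{\R}P_y(t)\big(H(t)-H(0)\big)\,dt\leq\frac N2\log\Big(1+\frac{2y}{N}\big\|\nabla|\psi|\big\|_2^2\Big)+\frac N2\log\Big(1+\frac{2y}{N}K(y)\Big).
\]
The bounds $K(y)\leq\|\nabla\psi\|_2^2$, $\|\nabla|\psi|\|_2\leq\|\nabla\psi\|_2$, and $\log(1+b)\leq b$ give~\eqref{eq:m1}. The right-hand side above is also at most $y(\|\nabla|\psi|\|_2^2+K(y))$. Dividing by $y$ and using the last assertion of Lemma~\ref{lem:upper}, we obtain~\eqref{eq:m2}.

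Let $\psi=\varphi_a$. Then $\|\nabla\psi\|_2^2=N/(2a)$, and $|\psi_t|^2$ is the Gaussian density with covariance $\frac a2(1+t^2/a^2)\,\mathrm{Id}$. Hence $H(t)-H(0)=\frac N2\log(1+t^2/a^2)$. Both equality statements follow from
\begin{equation}\label{eq:gauss}
\int_{\R}P_y(t)\log(1+t^2/a^2)\,dt=2\log(1+y/a). \qedhere
\end{equation}
\end{proof}

\subsection{Proof of Theorem~\ref{teo:main2}}

\begin{proof}[Proof of Theorem~\ref{teo:main2}]
Consider first a pure state, that is, a unit vector $\psi\in\Sigma$. By~\eqref{eq:lens},
\[
H(\tan\theta)=h(|\mathcal F_\theta\psi|^2)-N\log\cos\theta\qquad\text{for }|\theta|<\pi/2 .
\]
The mean value of $\log\cos\theta$ over this interval is $-\log2$, and $h(|\mathcal F_\theta\psi|^2)$ is $\pi$-periodic in $\theta$. So~\eqref{eq:lower} with $y=1$ and $t=\tan\theta$ gives
\begin{equation}\label{eq:pure}
h(Q_1\psi)-\frac1\pi\int_0^\pi h(|\mathcal F_\theta\psi|^2)\,d\theta\geq c_N\|\psi\|_2^2,\qquad c_N=\frac N2\log(4\pi e).
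\end{equation}
This is~\eqref{eq:m3}. Let us keep the notation $h(\rho)=-\int\rho\log\rho$ for unnormalized $\rho$. Then $h(b\rho)=bh(\rho)-b\log b\int\rho$ for $b>0$, so~\eqref{eq:pure} holds for all $\psi\in\Sigma$.

Next, let $\varrho=\sum_{j=1}^n\lambda_j\langle\cdot,\psi^j\rangle\psi^j$ have finitely many terms. Let $\omega_1,\dots,\omega_n$ be independent standard complex Gaussian variables, and let $\Psi=\sum_j\omega_j\sqrt{\lambda_j}\psi^j$. At each point, $Q_1\Psi$ and $|\mathcal F_\theta\Psi|^2$ are distributed as $b|\omega_1|^2$, where $b$ is the value at that point of the corresponding density of $\varrho$. We have
\[
\mathbb E\big[b|\omega_1|^2\log(b|\omega_1|^2)\big]=b\log b+c_0b,\qquad c_0=\mathbb E\big[|\omega_1|^2\log|\omega_1|^2\big],
\]
and the expectation of the absolute value is at most $b|\log b|+Cb$. By Lemma~\ref{lem:cont}, Fubini's theorem applies. We take the expectation of~\eqref{eq:pure} for $\Psi$. The terms containing $c_0$ cancel, and $\mathbb E\|\Psi\|_2^2=1$. This gives~\eqref{eq:m3} for $\varrho$.

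For a general state of finite energy we use the normalized partial sums. Their densities converge in $L^1$. They have second moments and $L^{1+1/N}$ norms bounded uniformly in $\theta$, by the triangle inequality, the Sobolev inequality, and~\eqref{eq:Qbound}. The claim follows from Lemma~\ref{lem:cont}, \eqref{eq:jensen}, and bounded convergence.

Finally, $Q_1\varphi_a$ is the Gaussian density with variances $(1+a)/2$ in $x$ and $(1+a^{-1})/2$ in $\xi$, and $|\mathcal F_\theta\varphi_a|^2$ has variance $(a\cos^2\theta+a^{-1}\sin^2\theta)/2$ in each coordinate. Hence both sides of~\eqref{eq:m3} equal $N\log\frac{1+a}{2\sqrt a}$.
\end{proof}

\section{The $L^p$ case}

In this section we prove Theorem~\ref{teo:main3}. The case $p=2$ is trivial, so we assume that $p>2$ and $\|\psi\|_2=1$. Put
\[
\ell(t)=\log\|\psi_t\|_p,\qquad\omega(t)=2\ell(0)-\ell(t)-\ell(-t).
\]

\begin{lemma}\label{lem:domination}
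For $\psi\in\mathcal S(\R^N)$ we have $|\omega(t)|\leq C\min(t^2,\log(2+|t|))$. The constant can be chosen uniformly for unit vectors $\psi$ in a compact subset of $\mathcal S(\R^N)$.
\end{lemma}

\begin{proof}
By the Hausdorff--Young inequality, $\ell(t)\leq C$. By~\eqref{eq:jensen} with $r=\alpha$ and by~\eqref{eq:Hbound},
\[
p\ell(t)\geq(1-\alpha)H(t)\geq-C\log(2+|t|).
\]
This settles the range $|t|\geq1$. The curve $t\mapsto\psi_t$ is of class $C^2$ with values in $L^p$. The functional $u\mapsto\|u\|_p^p$ is of class $C^2$ on $L^p$, with derivatives bounded on bounded sets. Hence $|\ell''|\leq C$ on $[-1,1]$, and $|\omega(t)|\leq Ct^2$ there. All these bounds are uniform on compact sets of unit vectors.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:main3}]
Let $\psi\in\mathcal P$. Since $\log A(0)=p\ell(0)$, inequality~\eqref{eq:key} can be written as
\[
\frac1\pi\int_0^\infty\frac{\omega(t)}{t^2+y^2}\,dt\leq-\frac{\log A(y)-\log A(0)}{py}.
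\]
We let $y\to0^+$. By Lemma~\ref{lem:domination}, the left-hand side tends to the left-hand side of~\eqref{eq:m4}. By Lemma~\ref{lem:derivative}, the right-hand side tends to the right-hand side of~\eqref{eq:m4}.

Both sides of~\eqref{eq:m4} are continuous with respect to convergence in $\mathcal S(\R^N)$. For the left-hand side this follows from Lemma~\ref{lem:domination}. For the right-hand side, note that
\[
|\psi|^{p-2}\big|\nabla|\psi|\big|^2=|\psi|^{p-4}\big|\re(\overline\psi\nabla\psi)\big|^2
\]
is a continuous function of $(\psi,\nabla\psi)$, bounded by $|\psi|^{p-2}|\nabla\psi|^2$. Since $\mathcal P$ is dense in $\mathcal S(\R^N)$, inequality~\eqref{eq:m4} is proved.

For $\psi=\varphi_a$ we have $\omega(t)=N\big(\frac12-\frac1p\big)\log(1+t^2/a^2)$. By~\eqref{eq:gauss}, the left-hand side of~\eqref{eq:m4} equals $N(p-2)/(2pa)$. The mean value of $|\nabla\log\varphi_a|^2=|x|^2/a^2$ with respect to the normalized density $\varphi_a^p$ is $N/(pa)$, so the right-hand side has the same value.
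\end{proof}

\appendix

\section{Proof of~\eqref{eq:positive}}\label{appendix}

Write $B(w)=\phi(r)$, where $r=|w|^2$ and $\phi(r)=(r+\varepsilon)^\alpha-\varepsilon^\alpha$. Then
\[
B_{w\overline w}=\phi'+r\phi'',\qquad B_{w\overline w\overline w}=w(2\phi''+r\phi'''),\qquad B_{ww\overline w\overline w}=2\phi''+4r\phi'''+r^2\phi''''.
\]
Put $b=\alpha-1\geq0$, $R=r+\varepsilon$, and $\lambda=r/R\in[0,1)$. We obtain
\begin{align*}
B_{w\overline w}&=\alpha R^b(1+b\lambda),\\
|B_{w\overline w\overline w}|^2&=\alpha^2b^2R^{2b-1}\lambda\big(2+(b-1)\lambda\big)^2,\\
B_{ww\overline w\overline w}&=\alpha bR^{b-1}\big(2+4(b-1)\lambda+(b-1)(b-2)\lambda^2\big).
\end{align*}
Since $B_{w\overline w}>0$, it suffices to check that the determinant of the form~\eqref{eq:positive} is nonnegative. It equals $\alpha^2bR^{2b-1}$ times
\begin{align*}
&(1+b\lambda)\big(2+4(b-1)\lambda+(b-1)(b-2)\lambda^2\big)-b\lambda\big(2+(b-1)\lambda\big)^2\\
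&\qquad=2+(2b-4)\lambda+(b-1)(b-2)\lambda^2-b(b-1)\lambda^3\\
&\qquad=(1-\lambda)\big(2+2(b-1)\lambda+b(b-1)\lambda^2\big).
\end{align*}
If $b\geq1$, the last factor is clearly positive. If $0\leq b<1$, it decreases in $\lambda$, so it is at least its value at $\lambda=1$, which is $b+b^2\geq0$. This proves~\eqref{eq:positive}.

\end{document}
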